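\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\so}{{\scriptscriptstyle \rm I}}
\newcommand{\st}{{\scriptscriptstyle \rm I\hspace{-1pt}I}}
\newcommand{\sth}{{\scriptscriptstyle \rm I\hspace{-1pt}I\hspace{-1pt}I}}
\newcommand{\ff}{{\sf f}}
\newcommand{\gun}{{\sf g}}
\newcommand{\gl}{{\sf g}^{(l)}}
\newcommand{\gr}{{\sf g}^{(r)}}
\newcommand{\rr}{{\sf r}}
\newcommand{\K}{{\sf K}}
\newcommand{\Kl}{{\sf K}^{(l)}}
\newcommand{\Kr}{{\sf K}^{(r)}}
\newcommand{\Zl}{{\sf Z}^{(l)}}
\newcommand{\Zr}{{\sf Z}^{(r)}}
\newcommand{\RR}{{\rm R}}
\newcommand{\IT}{{\rm IT}}
\newcommand{\rv}{|0\rangle}
\newcommand{\lv}{\langle 0|}
\newcommand{\hB}{\widehat{\mathbb{B}}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\bu}{\bar u}
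\newcommand{\bv}{\bar v}
\newcommand{\bw}{\bar w}
\newcommand{\bs}{\bar s}
\newcommand{\bt}{\bar t}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\uC}{\bar u^{\scriptscriptstyle C}}
\newcommand{\uB}{\bar u^{\scriptscriptstyle B}}
\newcommand{\vC}{\bar v^{\scriptscriptstyle C}}
\newcommand{\vB}{\bar v^{\scriptscriptstyle B}}

\begin{document}

\begin{center}
{\LARGE\bf Highest coefficients in models with $GL(3)$\\[1.2ex]
trigonometric $R$-matrix. A short derivation}

\vspace{16pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pakuliak, Ragoucy and Slavnov expressed the two highest coefficients of the scalar product in models with $GL(3)$ trigonometric $\RR$-matrix as sums of products of three Izergin determinants. We give a short elementary proof of their formulas. Each highest coefficient is determined by the vacuum expectation value of a single monomial in the monodromy matrix entries. One exchange of operators splits this expectation value into scalar products of $GL(2)$ type. No formula for the action of the monodromy matrix on nested Bethe vectors is needed.
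\end{abstract}

\section{Introduction}

In the algebraic Bethe ansatz, the calculation of form factors and correlation functions usually passes through scalar products of Bethe vectors \cite{KBI}. Such a scalar product is a polynomial in the vacuum eigenvalues of the monodromy matrix. Its extreme coefficients, known as the highest coefficients, determine all the others. For $GL(2)$-based models this structure was found by Korepin \cite{Kor82}, and the highest coefficient is the Izergin determinant \cite{Ize87}.

For $GL(3)$ the Bethe vectors are nested \cite{KulRes83}, and they are no longer monomials in the creation operators. Reshetikhin \cite{Res86} identified the highest coefficient of the $GL(3)$-invariant models with a lattice partition function, which was evaluated in \cite{Whe12,BPRS12a}. The trigonometric case was solved by Pakuliak, Ragoucy and Slavnov \cite{PRS}. They showed that there are two highest coefficients and wrote each of them as a sum over partitions. The complete scalar product followed in \cite{PRSgen}. Recursions for the highest coefficients in arbitrary rank were obtained in \cite{HLPRS}.

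The derivation in \cite{PRS} replaces the dual Bethe vector by one of its terms and applies this term to the whole Bethe vector. This requires formulas for the multiple action of $T_{21}$ and $T_{32}$ on nested Bethe vectors. Those formulas carry most of the work. They are proved in a separate article \cite{BPRS13} by means of Drinfeld currents and projections onto intersections of Borel subalgebras of $U_q(\widehat{\mathfrak{gl}}_3)$.

The purpose of this paper is to remove that step. We keep the truncation of the dual vector from \cite{PRS}, and observe that the Bethe vector can be truncated as well. For the left highest coefficient, what remains is
\begin{equation}\label{idea}
\lv T_{21}(\bt)\,T_{32}(\bs)\,T_{12}(\bx)\,T_{23}(\by)\rv .
\end{equation}
The two middle factors lie in the same column of the monodromy matrix, so they commute like the operators $D$ and $B$ of a $GL(2)$ model. After they are exchanged, every term is a product of two $GL(2)$ scalar products. This accounts for the three Izergin determinants in the answer: one comes from the exchange, and one from each scalar product. To our knowledge this argument has not appeared before.

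Our tools are two known formulas of rank one. The first is a multiple commutation relation. Relations of this kind are given in \cite{BPRS12c} for the rational $\RR$-matrix; see also \cite{SlaBook} and, for the trigonometric case and higher rank, \cite{GMS}. The second is the Korepin--Izergin result mentioned above. We include proofs of both. Thus the only thing taken from the literature is the explicit form of the Bethe vectors \cite{PRSbv}, whose dual version is also the starting point of \cite{PRS}. We need just the main terms of these vectors, and we show that these too follow directly from the $RTT$ relation if the vectors are defined as in \cite{TV}.

Section~\ref{S-back} fixes the notation and states the tools. The sum formulas are formulated in section~\ref{S-sum} and proved in section~\ref{S-der}. Appendix~\ref{A-K} deals with the Izergin determinant, and appendix~\ref{A-pr} contains the proofs of the auxiliary statements.

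\section{General background}\label{S-back}

\subsection{The model}\label{S-model}

Let $q\ne0,\pm1$ be a complex number, and put
\begin{equation}\label{fg}
\begin{aligned}
\ff(u,v)&=\frac{qu-q^{-1}v}{u-v},&\qquad \gun(u,v)&=\frac{q-q^{-1}}{u-v},\\
\gl(u,v)&=u\,\gun(u,v),& \gr(u,v)&=v\,\gun(u,v).
\end{aligned}
\end{equation}
Note that
\begin{equation}\label{fprop}
\ff(u,uq^2)=0,\qquad \ff(u,vq^2)\,\ff(v,u)=1.
\end{equation}
In terms of the $3\times3$ matrix units ${\sf E}_{ik}$, the trigonometric $\RR$-matrix is
\begin{equation}\label{R}
\RR(u,v)=\mathbf 1+\sum_{i,k=1}^3\gamma_{ik}(u,v)\,{\sf E}_{ik}\otimes{\sf E}_{ki},\qquad
\gamma_{ik}=\begin{cases}\gl,& i<k,\\ \ff-1,& i=k,\\ \gr,& i>k.\end{cases}
\end{equation}
The monodromy matrix obeys the relation $\RR(u,v)T_1(u)T_2(v)=T_2(v)T_1(u)\RR(u,v)$, where $T_1=T\otimes\mathbf 1$ and $T_2=\mathbf 1\otimes T$. In components it reads
\begin{equation}\label{CR}
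[T_{ij}(u),T_{kl}(v)]=\gamma_{lj}(u,v)\,T_{kj}(v)T_{il}(u)-\gamma_{ik}(u,v)\,T_{kj}(u)T_{il}(v).
\end{equation}
In particular $[T_{ij}(u),T_{ij}(v)]=0$, and for $i<k$ and any $j$,
\begin{align}
T_{kj}(u)T_{ij}(v)&=\ff(u,v)\,T_{ij}(v)T_{kj}(u)+\gl(v,u)\,T_{ij}(u)T_{kj}(v),\label{col}\\
T_{ji}(u)T_{jk}(v)&=\ff(v,u)\,T_{jk}(v)T_{ji}(u)-\gl(v,u)\,T_{jk}(u)T_{ji}(v),\label{row}\\
[T_{ki}(u),T_{ik}(v)]&=\gl(v,u)\bigl(T_{kk}(v)T_{ii}(u)-T_{kk}(u)T_{ii}(v)\bigr).\label{CB}
\end{align}
The last two are cases of \eqref{CR} with $u$ and $v$ interchanged.

The operators $T_{ij}(u)$ act in a space $V$. The vacuum vectors $\rv\in V$ and $\lv\in V^*$ satisfy $\langle0|0\rangle=1$ and
\begin{equation}\label{vac}
\begin{gathered}
T_{ii}(u)\rv=\lambda_i(u)\rv,\qquad \lv T_{ii}(u)=\lambda_i(u)\lv,\\
T_{ki}(u)\rv=0,\qquad \lv T_{ik}(u)=0\qquad (i<k).
\end{gathered}
\end{equation}

The vacuum expectation value of any product of entries of $T$, taken at generic points, is a polynomial in the values of the $\lambda_i$ at these points. Its coefficients are rational functions that do not depend on $V$. To see this, let $m$ be the largest index in the product. Solved for $T_{ij}(u)T_{kl}(v)$, relation \eqref{CR} moves the row index $i$ one step to the right. Solved for $T_{kl}(v)T_{ij}(u)$, it moves the column index $j$ one step to the left. No new indices or arguments appear. Hence we can arrange that every term ends with some $T_{ml}(z)\rv$ or begins with some $\lv T_{lm}(z)$, where $l\le m$. By \eqref{vac} this removes one operator, and the claim follows by induction.

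As usual, we work in the generalized model \cite{Kor82}: the $\lambda_i$ are free functional parameters, and their values at different points are treated as independent variables. This convention is part of the definition of the highest coefficients.

\subsection{Notations}

We follow the shorthand of \cite{PRS}. A bar denotes a set of generic variables, $\bx_m=\bx\setminus\{x_m\}$, and $\bx q^2$ is the set of all $x_mq^2$. Braces denote a union, and $\bw\Rightarrow\{\bw_\so,\bw_\st\}$ denotes a partition into disjoint subsets. A set in the argument of $T_{ij}$, $\lambda_i$, $\rr_i=\lambda_i/\lambda_2$ or $\ff$ stands for the product over its elements. For instance, $\ff(\bx,\by)=\prod_{m,p}\ff(x_m,y_p)$.

For $\#\bx=\#\by=n$, the Izergin determinant is
\begin{equation}\label{Izer}
\K_n(\bx|\by)=\frac{\prod_{i,j}(qx_i-q^{-1}y_j)}{\prod_{i<j}(x_i-x_j)(y_j-y_i)}\,
\det\left[\frac{q-q^{-1}}{(x_i-y_j)(qx_i-q^{-1}y_j)}\right],\qquad \K_0=1.
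\end{equation}
Its left and right versions are $\Kl_n=x_1\cdots x_n\,\K_n$ and $\Kr_n=y_1\cdots y_n\,\K_n$.

All vectors and scalar products below are finite sums of terms of one kind. Each term is a rational function, times vacuum eigenvalues, times a product of entries of $T$ with distinct arguments applied to one or both vacuum vectors. We write $\IT_i[\bx]$ (irrelevant terms) for any such sum in which every term has a factor $\lambda_i(x)$ with some $x\in\bx$.

\subsection{Two formulas of $GL(2)$ type}

\begin{lemma}\label{L-ex}
Let $i<k$, $\#\bx=a$, $\#\bs=b$ and $\bw=\{\bs,\bx\}$. Then, for any $j$,
\begin{equation}\label{ex}
T_{kj}(\bs)T_{ij}(\bx)=(-q)^{-b}\sum \Kr_b(\bs|\bw_\so q^2)\,\ff(\bw_\so,\bw_\st)\;T_{ij}(\bw_\st)T_{kj}(\bw_\so),
\end{equation}
where the sum runs over $\bw\Rightarrow\{\bw_\so,\bw_\st\}$ with $\#\bw_\so=b$.
\end{lemma}

\begin{lemma}\label{L-hc}
Let $i<k$ and $\#\bs=\#\bx=n$. Then
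\begin{equation}\label{hc}
T_{ki}(\bs)T_{ik}(\bx)\rv=\lambda_i(\bs)\lambda_k(\bx)\,\Kl_n(\bx|\bs)\rv+\IT_i[\bx].
\end{equation}
\end{lemma}

The proofs are in appendices~\ref{A-ex} and~\ref{A-hc}.

\subsection{Bethe vectors and their main terms}

Let $\#\bu=a$ and $\#\bv=b$. We denote by $\hB(\bu;\bv)$ and $\hC(\bu;\bv)$ the Bethe vector $\mathbb B^{a,b}(\bu;\bv)$ and the dual vector $\mathbb C^{a,b}(\bu;\bv)$ of \cite{PRS}, each multiplied by $\lambda_2(\bu)\lambda_2(\bv)\ff(\bv,\bu)$. Each of them has two standard forms (the case $N=3$ of \cite[Proposition~3.1 and section~5]{PRSbv}):
\begin{equation}\label{BV}
\begin{aligned}
\hB(\bu;\bv)&=\sum \Omega\,\Kl_k(\bv_\so|\bu_\so)\,\lambda_2(\bv_\so)\;T_{13}(\bu_\so)T_{12}(\bu_\st)T_{23}(\bv_\st)\rv\\
&=\sum \Omega\,\Kr_k(\bv_\so|\bu_\so)\,\lambda_2(\bu_\so)\;T_{13}(\bv_\so)T_{23}(\bv_\st)T_{12}(\bu_\st)\rv,\\[2pt]
\hC(\bu;\bv)&=\sum \Omega\,\Kr_k(\bv_\so|\bu_\so)\,\lambda_2(\bv_\so)\;\lv T_{32}(\bv_\st)T_{21}(\bu_\st)T_{31}(\bu_\so)\\
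&=\sum \Omega\,\Kl_k(\bv_\so|\bu_\so)\,\lambda_2(\bu_\so)\;\lv T_{21}(\bu_\st)T_{32}(\bv_\st)T_{31}(\bv_\so).
\end{aligned}
\end{equation}
Here $\Omega=\ff(\bv_\st,\bv_\so)\ff(\bu_\so,\bu_\st)$, and one sums over $\bu\Rightarrow\{\bu_\so,\bu_\st\}$ and $\bv\Rightarrow\{\bv_\so,\bv_\st\}$ with $\#\bu_\so=\#\bv_\so=k\ge0$.

The coefficients of the terms with $k>0$ will play no role. We use only the fact that these terms contain a factor $\lambda_2$:
\begin{align}
\hB(\bu;\bv)&=T_{12}(\bu)T_{23}(\bv)\rv+\IT_2[\bv]=T_{23}(\bv)T_{12}(\bu)\rv+\IT_2[\bu],\label{mainB}\\
\hC(\bu;\bv)&=\lv T_{32}(\bv)T_{21}(\bu)+\IT_2[\bv]=\lv T_{21}(\bu)T_{32}(\bv)+\IT_2[\bu].\label{mainC}
\end{align}

{\sl Remark.} One may instead define the Bethe vectors by the trace formula of \cite{TV}. Then \eqref{mainB} and \eqref{mainC} can be obtained in a few lines without \eqref{BV}; see appendix~\ref{A-tr}.

\section{Sum formulas for the highest coefficients}\label{S-sum}

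Consider the normalized scalar product
\[
\ff(\vC,\uC)\,\ff(\vB,\uB)\;\mathbb C^{a,b}(\uC;\vC)\,\mathbb B^{a,b}(\uB;\vB).
\]
By definition \cite{PRS}, its coefficient at $\rr_1(\uC)\rr_3(\vB)$ is the left highest coefficient $\Zl_{a,b}(\uC;\uB|\vC;\vB)$. Its coefficient at $\rr_1(\uB)\rr_3(\vC)$ is the right highest coefficient $\Zr_{a,b}(\uB;\uC|\vB;\vC)$.

Let us clear the denominators $\lambda_2$. For $\#\bt=\#\bx=a$ and $\#\bs=\#\by=b$, put
\begin{equation}\label{Lam}
\Lambda=\lambda_1(\bt)\,\lambda_2(\bx)\,\lambda_2(\bs)\,\lambda_3(\by),
\end{equation}
and let $[\Lambda]F$ be the coefficient of this monomial in $F$. The definition becomes
\begin{equation}\label{defZ}
\begin{aligned}
\Zl_{a,b}(\bt;\bx|\bs;\by)&=[\Lambda]\;\hC(\bt;\bs)\,\hB(\bx;\by),\\
\Zr_{a,b}(\bt;\bx|\bs;\by)&=[\Lambda]\;\hC(\bx;\by)\,\hB(\bt;\bs).
\end{aligned}
\end{equation}
The following statement is the main result of \cite{PRS} (Proposition~3.1 there).

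\begin{prop}\label{P-main}
For all $a,b\ge0$,
\begin{align}
\Zl_{a,b}(\bt;\bx|\bs;\by)&=(-q)^{-b}\sum\Kr_b(\bs|\bw_\so q^2)\,\Kl_a(\bw_\st|\bt)\,\Kl_b(\by|\bw_\so)\,\ff(\bw_\so,\bw_\st),\label{Zl}\\
\Zr_{a,b}(\bt;\bx|\bs;\by)&=(-q)^{b}\sum\Kl_b(\bs|\bw_\so q^2)\,\Kr_a(\bw_\st|\bt)\,\Kr_b(\by|\bw_\so)\,\ff(\bw_\so,\bw_\st).\label{Zr}
\end{align}
Both sums run over the partitions of $\bw=\{\bs,\bx\}$ into a subset $\bw_\so$ of $b$ elements and a subset $\bw_\st$ of $a$ elements.
\end{prop}

\section{Derivation of the sum formulas}\label{S-der}

The monomial $\Lambda$ contains none of the variables $\lambda_2(t_m)$, $\lambda_2(y_m)$, $\lambda_1(w_m)$. Vacuum expectation values are polynomials in the eigenvalues, so a term that has one of these variables as a factor cannot contribute to the coefficient of $\Lambda$. We write $\simeq$ for equality up to such terms, that is, up to $\IT_2[\bt]+\IT_2[\by]+\IT_1[\bw]$.

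\subsection{The left coefficient}

The second form in \eqref{mainC} and the first form in \eqref{mainB} give
\begin{equation}\label{M}
\hC(\bt;\bs)\,\hB(\bx;\by)\simeq M,\qquad M=\lv T_{21}(\bt)\,T_{32}(\bs)\,T_{12}(\bx)\,T_{23}(\by)\rv .
\end{equation}
We exchange the two middle factors by lemma~\ref{L-ex}. Then we apply lemma~\ref{L-hc} twice, first with $(i,k)=(2,3)$ and then with $(i,k)=(1,2)$. Writing $c=(-q)^{-b}\,\Kr_b(\bs|\bw_\so q^2)\,\ff(\bw_\so,\bw_\st)$ for the coefficient in \eqref{ex}, we find
\begin{equation}\label{chain}
\begin{aligned}
M&=\sum c\;\lv T_{21}(\bt)T_{12}(\bw_\st)\;T_{32}(\bw_\so)T_{23}(\by)\rv\\
&\simeq\sum c\;\lambda_2(\bw_\so)\lambda_3(\by)\,\Kl_b(\by|\bw_\so)\;\lv T_{21}(\bt)T_{12}(\bw_\st)\rv\\
&\simeq\sum c\;\lambda_2(\bw_\so)\lambda_3(\by)\,\Kl_b(\by|\bw_\so)\;\lambda_1(\bt)\lambda_2(\bw_\st)\,\Kl_a(\bw_\st|\bt).
\end{aligned}
\end{equation}
For every partition, $\lambda_2(\bw_\so)\lambda_2(\bw_\st)=\lambda_2(\bs)\lambda_2(\bx)$. Hence the last line is $\Lambda$ times the right-hand side of \eqref{Zl}. This proves \eqref{Zl}.

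\subsection{The right coefficient}

The other two forms in \eqref{mainB} and \eqref{mainC} give
\begin{equation}\label{Mr}
\hC(\bx;\by)\,\hB(\bt;\bs)\simeq M',\qquad M'=\lv T_{32}(\by)\,T_{21}(\bx)\,T_{23}(\bs)\,T_{12}(\bt)\rv .
\end{equation}
We reduce $M'$ to $M$ by transposition, which is the antimorphism $\psi$ of \cite{PRSbv}.

Let $\sigma$ be the substitution that inverts $q$ and all the spectral parameters in a rational function. By \eqref{fg} it preserves $\ff$ and interchanges $\gl$ with $\gr$. Therefore $\sigma\gamma_{ik}=\gamma_{ki}$. It also interchanges $\Kl_n$ with $\Kr_n$ (see appendix~\ref{A-K}).

Let $\widetilde T_{ij}(u)$ be the operator on $V^*$ transposed to $T_{ji}(u^{-1})$. Write \eqref{CR} for $[T_{ji}(u^{-1}),T_{lk}(v^{-1})]$ and transpose it, which reverses all products. Since $\sigma\gamma_{ik}=\gamma_{ki}$, the result is \eqref{CR} for $\widetilde T$, with $q^{-1}$ in place of $q$. The conditions \eqref{vac} hold for $\widetilde T$ with the roles of $\rv$ and $\lv$ interchanged and with $\widetilde\lambda_i(u)=\lambda_i(u^{-1})$.

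Now $M'$ is exactly the expectation value $M$ of the model $\widetilde T$, taken at the inverted parameters. The monomial \eqref{Lam} of that model at those parameters is again $\Lambda$. Thus \eqref{chain}, applied to $\widetilde T$, shows that $[\Lambda]M'$ is the image under $\sigma$ of the right-hand side of \eqref{Zl}. The set $\bw_\so q^2$ is inverted by $\sigma$ like all the other arguments, so this image is the right-hand side of \eqref{Zr}. Proposition~\ref{P-main} is proved. \qed

\medskip
{\sl Example.} For $a=b=1$ the exchange is just \eqref{col}. Its two terms give
\[
\Zl_{1,1}(t;x|s;y)=\ff(s,x)\,\gl(x,t)\,\gl(y,s)+\gl(x,s)\,\gl(s,t)\,\gl(y,x),
\]
and $\Zr_{1,1}$ is obtained by replacing $\gl$ with $\gr$. Both expressions agree with \cite{PRS}.

\section*{Conclusion}

We have derived both sum formulas of \cite{PRS} from the main terms of the Bethe vectors and two identities of rank one. The nested structure drops out because, in a suitable ordering, every term except the main one carries a vacuum eigenvalue that is absent from the monomial $\Lambda$. The proof also explains the shape of the answer. The partitions of $\{\bs,\bx\}$ record how the operators $T_{32}$ and $T_{12}$ redistribute their arguments when they pass through each other. The left and right formulas differ because transposition interchanges the weights $\gl$ and $\gr$ of the $\RR$-matrix.

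\appendix

\section{Properties of Izergin determinants}\label{A-K}

The facts in this appendix are standard; we derive them from \eqref{Izer}. The function $\K_n(\bx|\by)$ is symmetric in $\bx$ and in $\by$. The prefactor cancels the poles of the determinant at $y_j=x_iq^2$, and the determinant vanishes at $x_i=x_j$ and at $y_i=y_j$. Also, $\K_n$ tends to zero when one variable tends to infinity. Hence $\prod_{i,j}(x_i-y_j)\,\K_n(\bx|\by)$ is a polynomial of degree at most $n-1$ in each variable.

At $y_n=x_nq^2$ the prefactor vanishes, so only the pole of the $(n,n)$ entry contributes. At this point $(qx_i-q^{-1}y_n)(qx_n-q^{-1}y_i)=(x_i-x_n)(y_n-y_i)$ for $i<n$. Therefore
\begin{equation}\label{Kred}
\K_n(\bx|\by)\big|_{y_n=x_nq^2}=\gun(x_n,x_nq^2)\,\K_{n-1}(\bx_n|\by_n).
\end{equation}

For $\#\bx=n$ and $\#\by=n-1$ we obtain two expansions:
\begin{align}
\K_n(\bx|\{\by,z\})&=\sum_{m=1}^n\gun(x_m,z)\,\ff(\bx_m,z)\,\ff(x_m,\bx_m)\,\K_{n-1}(\bx_m|\by),\label{K1}\\
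\K_n(\{\by,z\}|\bx)&=\sum_{m=1}^n\gun(z,x_m)\,\ff(z,\bx_m)\,\ff(\bx_m,x_m)\,\K_{n-1}(\by|\bx_m).\label{K2}
\end{align}
Indeed, after multiplication by $\prod_m(x_m-z)$ each side is a polynomial in $z$ of degree at most $n-1$. It is therefore enough to compare the two sides at $n$ points. Take $z=x_mq^2$ in \eqref{K1} and $z=x_mq^{-2}$ in \eqref{K2}. By \eqref{fprop} only the $m$th term survives and its factors $\ff$ cancel. What remains is \eqref{Kred}.

Multiplying by the product of the variables in the first or in the second argument, we see that both expansions also hold with $(\K,\gun)$ replaced by $(\Kl,\gl)$ or by $(\Kr,\gr)$. The substitution $\sigma$ interchanges these two versions of the recursion \eqref{K1}. By induction on $n$, it interchanges $\Kl_n$ and $\Kr_n$.

\section{Some proofs}\label{A-pr}

We use two identities in three variables, which are checked by clearing denominators:
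\begin{align}
\ff(s,z)\,\gl(x,s)+\gl(x,z)\,\gl(z,s)&=\gl(x,s)\,\ff(x,z),\label{id1}\\
\gl(x,s)+\ff(x,s)\,\gl(x,z)\,\gl(z,s)&=\gl(x,s)\,\ff(x,z)\,\ff(z,s).\label{id2}
\end{align}

\subsection{Proof of lemma~\ref{L-ex}}\label{A-ex}

Put $X=T_{ij}$ and $Y=T_{kj}$. We start with the familiar formula
\begin{equation}\label{one}
Y(s)X(\bx)=\ff(s,\bx)\,X(\bx)Y(s)+\sum_m\gl(x_m,s)\,\ff(x_m,\bx_m)\,X(s)X(\bx_m)Y(x_m).
\end{equation}
It is trivial for $\bx=\emptyset$. To add an element $z$ to $\bx$, use \eqref{col} to write
\[
Y(s)X(z)X(\bx)=\ff(s,z)\,X(z)\,Y(s)X(\bx)+\gl(z,s)\,X(s)\,Y(z)X(\bx),
\]
and apply \eqref{one} to both terms. The terms ending in $Y(s)$ and $Y(z)$ have the required coefficients at once. The two terms ending in $Y(x_m)$ combine as required by \eqref{id1} with $x=x_m$. This proves \eqref{one}.

The function $-q^{-1}\gr(s,wq^2)=(q-q^{-1})w/(qw-q^{-1}s)$ equals $1$ at $w=s$, and equals $\gl(w,s)/\ff(w,s)$ otherwise. Hence \eqref{one} is the case $b=1$ of \eqref{ex}. The case $b=0$ is trivial.

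Assume \eqref{ex} for some $b$. Multiply it by $Y(z)$ from the left and apply the case $b=1$ to $Y(z)X(\bw_\st)$. This introduces a partition $\{z,\bw_\st\}\Rightarrow\{w_0,\bw_\sth\}$, where $w_0$ is a single element. By \eqref{fprop},
\[
\ff(\bw_\so,\bw_\st)=\ff(z,\bw_\so q^2)\,\ff(\bw_\so,w_0)\,\ff(\bw_\so,\bw_\sth).
\]
Setting $\bar\eta=\{w_0,\bw_\so\}$, we get
\begin{multline*}
Y(z)Y(\bs)X(\bx)=(-q)^{-b-1}\sum\Bigl[\gr(z,w_0q^2)\,\ff(z,\bw_\so q^2)\,\ff(\bw_\so,w_0)\,\Kr_b(\bs|\bw_\so q^2)\Bigr]\\
\times\ff(\bar\eta,\bw_\sth)\,X(\bw_\sth)Y(\bar\eta).
\end{multline*}
The sum runs over $\{z,\bs,\bx\}\Rightarrow\{w_0,\bw_\so,\bw_\sth\}$ with $\#\bw_\so=b$ and $z\notin\bw_\so$. The last restriction can be dropped: if $z\in\bw_\so$, then $\ff(z,\bw_\so q^2)=0$ while all the other factors are finite. For fixed $\bar\eta$, the sum of the square brackets over $w_0\in\bar\eta$ equals $\Kr_{b+1}(\{\bs,z\}|\bar\eta q^2)$ by \eqref{K2}. This is \eqref{ex} for $b+1$. \qed

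\subsection{Proof of lemma~\ref{L-hc}}\label{A-hc}

Put $A=T_{ii}$, $B=T_{ik}$, $C=T_{ki}$ and $D=T_{kk}$. When $A(s)$ is moved through $B(\bx)$ by \eqref{row}, it either keeps its argument at every step or reaches the vacuum with an argument from $\bx$. Thus
\begin{equation}\label{Aact}
A(s)B(\bx)\rv=\lambda_i(s)\,\ff(\bx,s)\,B(\bx)\rv+\IT_i[\bx].
\end{equation}
We claim that
\begin{equation}\label{Cact}
C(s)B(\bx)\rv=\lambda_i(s)\sum_m\lambda_k(x_m)\,\gl(x_m,s)\,\ff(\bx_m,s)\,\ff(x_m,\bx_m)\,B(\bx_m)\rv+\IT_i[\bx].
\end{equation}
For $\bx=\emptyset$ this says $C(s)\rv=0$. To add an element $z$ to $\bx$, commute $C(s)$ with $B(z)$ by \eqref{CB} and use \eqref{Aact}. The term with $D(s)A(z)$ is irrelevant, and we obtain
\begin{multline*}
C(s)B(z)B(\bx)\rv=B(z)\,C(s)B(\bx)\rv\\
+\lambda_i(s)\,\gl(z,s)\,\ff(\bx,s)\,D(z)B(\bx)\rv+\IT_i[\{z,\bx\}].
\end{multline*}
Apply \eqref{Cact} to the first term, and \eqref{one} with $Y=D$, $X=B$ to the second. The term with $\lambda_k(z)$ has the required coefficient at once. The coefficient of $\lambda_i(s)\lambda_k(x_m)B(z)B(\bx_m)\rv$ is $\ff(\bx_m,s)\ff(x_m,\bx_m)$ times the left-hand side of \eqref{id2} at $x=x_m$. By \eqref{id2} it also has the required form, and \eqref{Cact} is proved.

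Finally we use induction on $n$, the case $n=0$ being trivial. Put $s=s_n$ in \eqref{Cact}, act with $C(\bs_n)$, and apply \eqref{hc} for $n-1$. Up to $\IT_i[\bx]$, the result is
\[
\lambda_i(\bs)\lambda_k(\bx)\sum_m\gl(x_m,s_n)\,\ff(\bx_m,s_n)\,\ff(x_m,\bx_m)\,\Kl_{n-1}(\bx_m|\bs_n)\rv .
\]
By \eqref{K1} the sum equals $\Kl_n(\bx|\bs)\rv$. \qed

\subsection{Main terms from the trace formula}\label{A-tr}

This subsection is not needed if one starts from \eqref{BV}. Let $\mathbb T(\bu)$ be the product of the matrices $T(u_1),\dots,T(u_a)$, each in its own auxiliary space. Let $\mathbb T(\bv)$ be the analogous product in $b$ further spaces. Repeated use of the $RTT$ relation gives
\begin{equation}\label{TT}
\mathbb T(\bu)\,\mathbb T(\bv)\,\mathbb R=\mathbb R\,\mathbb T(\bv)\,\mathbb T(\bu),
\end{equation}
where $\mathbb R=\mathcal R_a\cdots\mathcal R_1$ and $\mathcal R_m=\RR(v_1,u_m)\cdots\RR(v_b,u_m)$. Each $\RR$-matrix acts in the spaces attached to its two arguments. In the construction of \cite{TV}, written in our normalization, $\hB(\bu;\bv)$ is the entry of \eqref{TT} in the row $(1^a,2^b)$ and the column $(2^a,3^b)$, applied to $\rv$. Here $i^a$ means the index $i$ repeated $a$ times, and the $u$-spaces are listed first.

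The matrix $\mathbb R$ connects only multi-indices that are permutations of each other. Its diagonal entry at $(i^a,k^b)$ with $i\ne k$ equals $1$. Indeed, the space of $u_1$ meets every $v$-space while the latter carries the index $k$, so it could never recover the index $i$ after an exchange. Hence no exchange occurs in $\mathcal R_1$. The same then holds for $\mathcal R_2,\dots,\mathcal R_a$.

The left-hand side of \eqref{TT} therefore gives $T_{12}(\bu)T_{23}(\bv)\rv$, plus terms whose last $b$ factors are $T_{23}(v_m)$ or $T_{22}(v_m)$, with at least one $T_{22}$. Moving the last $T_{22}$ to the vacuum by \eqref{row} shows that these terms are $\IT_2[\bv]$. Likewise, the right-hand side gives $T_{23}(\bv)T_{12}(\bu)\rv$, plus terms whose last $a$ factors are $T_{12}(u_m)$ or $T_{22}(u_m)$, with at least one $T_{22}$. These are $\IT_2[\bu]$ by \eqref{col}. This is \eqref{mainB}. To get \eqref{mainC}, apply to $\lv$ the entry with the row and the column interchanged, and move the first $T_{22}$ to the left by the same two relations. \qed

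\end{document}
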